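\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Symmetric Sets of Extremal Noise Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Symmetric Gaussian Problem on the real line for every correlation, with all cases of equality. Heilman had solved it for very small correlation. In every dimension, we show that for small correlation the most noise stable symmetric sets of Gaussian measure $a$ are round cylinders or their complements. If $a\neq1/2$, the range of correlations does not depend on the dimension. If $a=1/2$, the maximizers are the ball and its complement. We also find the largest possible second degree Hermite weight of a set of given measure, which answers two questions of Heilman.
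\end{abstract}
\maketitle

\section{Introduction}

The noise stability of a set $A\subseteq\R^n$ is the probability that two correlated standard Gaussian vectors both lie in $A$. For positive correlation and fixed Gaussian measure, Borell \cite{borell} proved that half spaces make this probability as large as possible. Half spaces are ruled out if $A$ must be \emph{symmetric}, meaning $A=-A$. Finding what replaces them is the Symmetric Gaussian Problem. Barthe \cite{barthe} raised its surface area version. Chakrabarti and Regev \cite{cr} met the noise stability version in communication complexity; see also \cite{od}.

The original guess was a centered ball or its complement. We confirm this guess on the line for all correlations, and we find the correct answer in all dimensions for small correlation.

\subsection{Previous Work}

The closest work is Heilman's paper \cite{h15}. For $n=1$ and two sets of measures $a,b$, he confirms the guess when the correlation $\rho$ satisfies
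\begin{equation}\label{old}
|\rho|<10^{-3}\min\big(e^{-40},\ \min(a,1-a)^{20}\min(b,1-b)^{20}\big).
\end{equation}
For $n\geq2$ he shows that the guess can fail: as $\rho\to0$, the second variation at the ball of radius $r$ changes sign at $r^2=n+2$. He mentions round cylinders as possible maximizers, but leaves the maximizers undetermined, even for the leading term in $\rho$. We know of no later result that determines them at a fixed correlation.

More is known about Gaussian surface area, which is the limit $\rho\to1$. There the optimal sets are conjectured to be round cylinders or their complements \cite{h17}, and partial classifications appear in \cite{h17,h22}. Barchiesi and Julin \cite{bj} proved the conjecture for measures near $0$ or $1$. Milman \cite{milman}, using work of Barchiesi, Cagnetti and Julin \cite{bcj}, recently proved it in the plane. To our knowledge it is open for $n\geq3$. Theorem \ref{main2} below proves its low correlation counterpart in all dimensions and for all measures.

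\subsection{Basic Definitions}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, let $\phi$ be the density of $\gamma_1$, and write $\langle f,g\rangle=\int fg\,d\gamma_n$. Sets are measurable, and we ignore null sets. For $-1\le\rho\le1$ define the Ornstein--Uhlenbeck operator and the noise stability by
$$T_\rho f(x)=\int_{\R^n}f\big(\rho x+\sqrt{1-\rho^2}\,y\big)d\gamma_n(y),\qquad F_\rho(A)=\langle1_A,T_\rho1_A\rangle.$$
Let $\psi_k$ be the density of a chi-square variable $\chi_k^2$. For $0<a<1$ define $r_k=r_k(a)>0$ by $\P(\chi^2_k>r_k^2)=a$, and put
$$C_{k,a}=\{x\in\R^n\colon x_1^2+\cdots+x_k^2>r_k^2\},\qquad1\leq k\leq n.$$
On the line, $C_a=C_{1,a}$ is a pair of \emph{tails}, and $I_a$ denotes the centered interval of measure $a$.

The second degree Hermite coefficients of $A$ form the matrix
$$M(A)=\int_A(xx^T-\mathrm{Id})\,d\gamma_n(x),$$
whose Hilbert--Schmidt norm we denote by $\|M(A)\|$. Since $(s-k)\psi_k(s)=-(2s\psi_k(s))'$, the matrix $M(C_{k,a})$ is diagonal, with $k$ entries equal to $2r_k^2\psi_k(r_k^2)/k$ and the rest zero. Its norm is
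$$w_k(a)=2r_k^2\psi_k(r_k^2)/\sqrt k.$$
Let $\mathcal K_n(a)$ be the set of $k\in\{1,\ldots,n\}$ for which $w_k(a)$ is largest.

\subsection{The Symmetric Gaussian Problem}

\begin{conj}[{\cite{cr,od}, as formulated in \cite[Conjecture 2]{h15}}]\label{sgp}
Let $0<\rho<1$. Among sets $A,B\subseteq\R^n$ of prescribed Gaussian measures with $A=-A$, the quantity $\langle1_A,T_\rho1_B\rangle$ is smallest when one set is a centered ball and the other is the complement of a centered ball.
\end{conj}

The \emph{quadratic version} takes $B=A^c$, and so asks for the symmetric sets that maximize $F_\rho$. After disproving both versions for $n\ge2$, Heilman asked three weaker questions \cite[Questions 1--3]{h15}. Let $F(A)=\sum_iM(A)_{ii}^2$, and let $A$ be symmetric.
\begin{itemize}
\item[(Q1)] Is $F(A)$ at most the supremum of $F$ over centered balls and their complements, of the same measure as $A$ and of any dimension?
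\item[(Q2)] Is $F(A)\leq1/\pi$?
\item[(Q3)] Does (Q1) hold with $F_\rho$ in place of $F$?
\end{itemize}

\subsection{Our Contribution}

The first main theorem removes the restriction \eqref{old}. It also says which of the two candidates wins: the set of smaller measure should be the pair of tails.

\begin{theorem}[Conjecture \ref{sgp}, $n=1$, all $\rho$]\label{main1}
Let $0<|\rho|<1$ and $0<a,b<1$. Among $A,B\subseteq\R$ with $A=-A$, $\gamma_1(A)=a$ and $\gamma_1(B)=b$, the only minimizer of $\langle1_A,T_\rho1_B\rangle$ is $(C_a,I_b)$ if $a<b$, and $(I_a,C_b)$ if $a>b$. If $a=b$, these two pairs are exactly the minimizers.
\end{theorem}

The second main theorem solves the quadratic version at low correlation in every dimension. Since $F_\rho(A^c)=1-2\gamma_n(A)+F_\rho(A)$, it is enough to treat measures $a\leq1/2$.

\begin{theorem}[Quadratic Version, all $n$, $\rho$ small]\label{main2}\
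\begin{itemize}
\item[(i)] For every $0<a<1/2$ there is $\rho_0(a)>0$ with the following property. If $n\geq1$, $0<|\rho|<\rho_0(a)$, and $A\subseteq\R^n$ is symmetric with $\gamma_n(A)=a$, then
$$F_\rho(A)\leq\max_{k\in\mathcal K_n(a)}F_\rho(C_{k,a}).$$
Equality is possible only if $A$ is a rotation of $C_{k,a}$ for some $k\in\mathcal K_n(a)$.
\item[(ii)] For every $n$ there is $\rho_1(n)>0$ such that, for $0<|\rho|<\rho_1(n)$, the maximizers of $F_\rho$ among symmetric subsets of $\R^n$ of measure $1/2$ are exactly the centered ball and its complement.
\end{itemize}
\end{theorem}

Part (i) answers (Q3) affirmatively for $a\neq1/2$ and small $\rho$. The main step is the following inequality, in which symmetry is not assumed.

\begin{theorem}[Sharp Second Degree Inequality]\label{level2}
Let $0<a\leq1/2$, and let $A\subseteq\R^n$ satisfy $\gamma_n(A)=a$. Then
$$\|M(A)\|\leq\max_{1\leq k\leq n}w_k(a)<\frac1{\sqrt\pi}.$$
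The first inequality is an equality exactly when $A$ (or $A^c$, if $a=1/2$) is a rotation of $C_{k,a}$ with $k\in\mathcal K_n(a)$. Every such $k$ satisfies
\begin{equation}\label{window}
r_k^2>k\ \text{ if }k<n,\qquad\qquad r_k^2<k+2\ \text{ if }k\geq2.
\end{equation}
\end{theorem}

Since $F(A)\leq\|M(A)\|^2$, $M(A^c)=-M(A)$ and $F(C_{k,a})=w_k(a)^2$, the answer to (Q1) and (Q2) is yes.

Condition \eqref{window} helps to locate the best cylinder. As $\P(\chi^2_k>k+2)\to1/2$, the optimal $k$ is bounded independently of $n$ when $a<1/2$, and it equals $1$ when $a$ is below an absolute constant. As the median of $\chi_k^2$ is less than $k$, we have $\mathcal K_n(a)=\{n\}$ on the nondegenerate interval $\max_{k<n}\P(\chi_k^2>k)\leq a\leq1/2$. For these measures the original guess is right at low correlation.

The constants $\rho_0,\rho_1$ come from a compactness argument and are not explicit. For $n\geq2$ we do not treat large correlations or the two-set problem, and we do not show that $\rho_1$ can be chosen independently of $n$.

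\subsection{General Framework}

For Theorem \ref{main1} we use a second variation. Without symmetry, translations give the unstable directions \cite{ht,h21}. Here they are not allowed, because they are odd perturbations. We use total positivity to convert unstable odd perturbations into unstable even ones. Intervals and tails are compared by a maximum principle, in the spirit of comparison arguments for isoperimetric profiles \cite{ab}.

Theorem \ref{level2} is an extremal problem for Gaussian quadratic forms. We first show that an optimal form has at most two distinct nonzero eigenvalues. This type of reduction, and the device of adding exponential variables to the form, come from Sz\'ekely and Bakirov \cite{sb}, who studied tail probabilities of nonnegative forms with fixed mean. We then exclude two eigenvalues of opposite signs by a global comparison, and two of the same sign by a differential equation.

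Theorem \ref{main2} follows from compactness and a local optimality estimate that is uniform in $n$. The compactness we need is classical \cite{np}; Jones \cite{jones} uses a much more general version to prove robustness of Borell's theorem.

\subsection{Organization}

Sections \ref{sectails} and \ref{secinter} prepare the proof of Theorem \ref{main1}, given in Section \ref{secmain1}. Sections \ref{secfirst} to \ref{secsecond} study quadratic forms, and Section \ref{seclevel} proves Theorem \ref{level2}. Sections \ref{seclocal} and \ref{secmain2} prove Theorem \ref{main2}.

\subsection{Some Hermite-Fourier Analysis}

Let $P_j$ be the orthogonal projection onto the span of the Hermite polynomials of degree $j$. Then $T_\rho=\sum_j\rho^jP_j$. For $0<|\rho|<1$ this operator is self-adjoint, compact and injective on $L_2(\gamma_n)$. On the line, $u=T_\rho g$ satisfies
\begin{equation}\label{heat}
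\rho\,\partial_\rho u=-(\phi u')'/\phi.
\end{equation}
If $f$ is even, then $P_jf=0$ for odd $j$, so $T_{-\rho}f=T_\rho f$. Also $\|P_21_A\|_2^2=\frac12\|M(A)\|^2$. So a symmetric set of measure $a$ satisfies
\begin{equation}\label{taylor}
0\leq F_\rho(A)-a^2-\tfrac12\rho^2\|M(A)\|^2\leq\rho^4.
\end{equation}

\section{Intervals and Tails}\label{sectails}

In Sections \ref{sectails} to \ref{secmain1} we take $n=1$. For $0<\rho<1$ let
$$K(x,y)=\frac{1}{2\pi\sqrt{1-\rho^2}}\exp\Big(-\frac{x^2-2\rho xy+y^2}{2(1-\rho^2)}\Big),\qquad K^\pm(x,y)=K(x,y)\pm K(x,-y).$$
Both $K^+$ and $K^-$ are positive on $(0,\infty)^2$. Suppose $B$ is symmetric and $1_B$ has jumps $t_j=\pm1$ at points $y_j>0$, the number of these points in $(0,R)$ growing at most polynomially in $R$. Integration by parts gives
\begin{equation}\label{deriv}
\phi(x)(T_\rho1_B)'(x)=\rho\sum_jt_jK^-(x,y_j).
\end{equation}
Define $\Gamma(a,c,\rho)=\langle1_{C_a},T_\rho1_{C_c}\rangle$ and $\Gamma^0(a,c,\rho)=\langle1_{I_a},T_\rho1_{I_c}\rangle$. These functions are smooth on $(0,1)^3$ and extend continuously to $[0,1]^3$.

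\begin{lemma}\label{tails}
Let $a,c,\rho\in(0,1)$. Then $\Gamma>ac$, and $\Gamma$ is concave along the lines $a+c=\mathrm{const}$. Moreover $\Gamma^0=\Gamma$ if $a+c=1$, and $\Gamma^0<\Gamma$ if $a+c<1$.
\end{lemma}
\begin{proof}
Let $u=T_\rho1_{C_c}$ and $r=r_1(a)$. Then $\Gamma=2\int_r^\infty u\phi$ and $a=2\int_r^\infty\phi$. Hence $\partial_a\Gamma=u(r)$ and $\partial_a^2\Gamma=-u'(r)/(2\phi(r))$. By \eqref{heat} and \eqref{deriv}, $\rho\partial_\rho\Gamma=2\phi(r)u'(r)>0$. So $\Gamma>ac$ and $\partial_a^2\Gamma<0$, and likewise $\partial_c^2\Gamma<0$. Since $u$ increases with $c$, we have $\partial_a\partial_c\Gamma\geq0$. Concavity follows. The same computation applies to intervals, and we obtain
\begin{equation}\label{pde}
\partial_a^2\Gamma=-\frac{\rho\,\partial_\rho\Gamma}{4\phi(r_1(a))^2},\qquad
\partial_a^2\Gamma^0=-\frac{\rho\,\partial_\rho\Gamma^0}{4\phi(r_1(1-a))^2}.
\end{equation}

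Consider $\Gamma^0-\Gamma$ on the prism $\{a,c\geq0,\ a+c\leq1,\ 0\leq\rho\leq1\}$. It vanishes on the boundary. Indeed, both functions equal $ac$ when $ac\rho=0$ and $\min(a,c)$ when $\rho=1$; when $a+c=1$, use $I_a=\R\setminus C_c$ and $I_c=\R\setminus C_a$.

If $\Gamma^0-\Gamma\geq0$ at some interior point, then its maximum is attained at an interior point. By symmetry we may assume $a\leq c$ there, so $a<1/2$ and $\phi(r_1(a))<\phi(r_1(1-a))$. At this point $\partial_\rho\Gamma^0=\partial_\rho\Gamma>0$. Then \eqref{pde} gives $\partial_a^2(\Gamma^0-\Gamma)>0$, which is impossible at a maximum.
\end{proof}

\section{An Interlacing Lemma}\label{secinter}

A matrix is \emph{strictly totally positive} if all of its minors are positive. We use two classical facts \cite[Chapters 4 and 5]{pinkus}. First, $(e^{\xi_i\zeta_j})$ is strictly totally positive whenever $(\xi_i)$ and $(\zeta_j)$ are strictly increasing. The second is the theorem of Gantmacher and Krein: a square strictly totally positive matrix has simple positive eigenvalues, and an eigenvector of its $j$th largest eigenvalue has exactly $j-1$ sign changes, zero entries being discarded.

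\begin{lemma}\label{interlace}
Let $p,q\geq2$, $0<x_1<\cdots<x_p$, $0<y_1<\cdots<y_q$, and $d_i,e_j>0$. Let $\sigma_2^\pm$ be the second largest singular value of the matrix $N^\pm=\big(K^\pm(x_i,y_j)/\sqrt{d_ie_j}\big)$. Then $\sigma_2^+>\sigma_2^->0$.
\end{lemma}
\begin{proof}
Assume $p\leq q$. Let $N$ be the $2p\times2q$ matrix with entries $K(\pm x_i,\pm y_j)/\sqrt{d_ie_j}$, the points $\pm x_i$ and $\pm y_j$ being listed in increasing order. Up to positive row and column factors its entries are $e^{\rho xy/(1-\rho^2)}$, so it is strictly totally positive. By the Cauchy--Binet formula, so is $NN^T$.

The matrix $N$ acts as $N^+$ on even vectors and as $N^-$ on odd vectors. Since the eigenvalues of $NN^T$ are simple, each eigenvector is even or odd. An even vector has an even number of sign changes, and a nonzero odd vector has an odd number. So the eigenvectors are alternately even and odd, starting with an even one. Thus $\sigma_2^+$ and $\sigma_2^-$ are the third and fourth singular values of $N$.
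\end{proof}

\section{First Main Theorem}\label{secmain1}

\begin{theorem}\label{func}
Let $0<\rho<1$. Let $f,g\colon\R\to[0,1]$ be even, with Gaussian means $a,c>0$ such that $a+c\leq1$. Then $\langle f,T_\rho g\rangle\leq\Gamma(a,c,\rho)$. Equality holds exactly when $(f,g)=(1_{C_a},1_{C_c})$, or when $a+c=1$ and $(f,g)=(1_{I_a},1_{I_c})$.
\end{theorem}
\begin{proof}
We fix only the sum of the two means. That is, fix $\ell\in(0,1]$ and maximize
$$\Psi(f,g)=\langle f,T_\rho g\rangle-\Gamma\big(\langle f,1\rangle,\langle g,1\rangle,\rho\big)$$
over even $f,g\colon\R\to[0,1]$ with $\langle f,1\rangle+\langle g,1\rangle=\ell$. This set is weakly compact and $T_\rho$ is compact, so a maximizer exists. We have $\Psi=0$ for two pairs of tails, and also when either mean is zero. By Lemma \ref{tails}, it therefore suffices to prove that a maximizer with means $a,c>0$ consists of two centered intervals or of two pairs of tails.

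\medskip\noindent\textbf{Step 1.} First variation.

Since $\langle f,T_\rho g\rangle\geq\Gamma>ac$, neither $f$ nor $g$ is constant. So $u=T_\rho g$ and $v=T_\rho f$ are nonconstant. They are entire functions bounded by $\exp(\rho^2|z|^2/(2(1-\rho^2)))$. By Jensen's formula, each level set has $O(R^2)$ points in $[-R,R]$ as $R\to\infty$. Now $f$ maximizes $\langle f,u\rangle$ for its mean, and $u$ is even. Hence $f=1_A$ with $A=\{u>\theta\}$ for some $\theta$. Likewise $g=1_B$ with $B=\{v>\theta'\}$.

Let $x_1<x_2<\cdots$ be the positive jump points of $1_A$, with alternating jumps $s_i=\pm1$. Define $y_j,t_j$ in the same way for $B$. Both lists are nonempty and may be infinite. Put $K^\pm_{ij}=K^\pm(x_i,y_j)$, so that $\sum_{i,j}K^\pm_{ij}<\infty$. By \eqref{deriv},
\begin{equation}\label{DE}
D_i:=\phi(x_i)|u'(x_i)|=\rho\sum_js_it_jK^-_{ij},\qquad
E_j:=\phi(y_j)|v'(y_j)|=\rho\sum_is_it_jK^-_{ij}.
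\end{equation}
For bounded sequences $\alpha,\beta$ define
$$\mathcal B^\pm(\alpha,\beta)=2\sum_{i,j}K^\pm_{ij}\alpha_i\beta_j-\sum_iD_i\alpha_i^2-\sum_jE_j\beta_j^2.$$

\medskip\noindent\textbf{Step 2.} Second variation.

Let $\alpha,\beta$ be finitely supported. Move the points $\pm x_i$ symmetrically, so that $A$ gains the signed Gaussian mass $\epsilon\phi(x_i)\alpha_i$ at each of them. Do the same for $B$ with $\beta$, and call the new sets $A_\epsilon,B_\epsilon$. Taylor expansion gives
\begin{align*}
\langle1_{A_\epsilon}-1_A,u-\theta\rangle&=-\epsilon^2\textstyle\sum_iD_i\alpha_i^2+o(\epsilon^2),\\
\langle1_{B_\epsilon}-1_B,v-\theta'\rangle&=-\epsilon^2\textstyle\sum_jE_j\beta_j^2+o(\epsilon^2),\\
\langle1_{A_\epsilon}-1_A,T_\rho(1_{B_\epsilon}-1_B)\rangle&=2\epsilon^2\textstyle\sum_{i,j}K^+_{ij}\alpha_i\beta_j+o(\epsilon^2).
\end{align*}
So $\langle1_{A_\epsilon},T_\rho1_{B_\epsilon}\rangle$ is an affine function of $\epsilon$ plus $\epsilon^2\mathcal B^+(\alpha,\beta)+o(\epsilon^2)$. If $\sum\phi(x_i)\alpha_i+\sum\phi(y_j)\beta_j=0$, then the pair is admissible, and the $\Gamma$ term in $\Psi$ is concave in $\epsilon$ by Lemma \ref{tails}. Maximality then gives $\mathcal B^+(\alpha,\beta)\leq0$. Only one linear condition was imposed, so
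\begin{equation}\label{index}
\mathcal B^+\text{ is not positive definite on any plane of finitely supported pairs.}
\end{equation}

\medskip\noindent\textbf{Step 3.} If both lists have at least two points, $\mathcal B^-$ is positive definite on a plane.

By \eqref{DE},
$$\mathcal B^-(\alpha,\beta)=-\sum_{i,j}s_it_jK^-_{ij}(s_i\alpha_i-t_j\beta_j)^2+\frac{1-\rho}\rho\Big(\sum_iD_i\alpha_i^2+\sum_jE_j\beta_j^2\Big).$$
Take $\alpha_i=\xi s_i+\eta$ and $\beta_j=\xi t_j+\eta$. The first term becomes $4\eta^2\sum_{s_i\neq t_j}K^-_{ij}$, which is positive if $\eta\neq0$. The second term is nonnegative. If some $D_i$ or $E_j$ is nonzero, it is positive when $\eta=0\neq\xi$. In this case the form is positive definite in $(\xi,\eta)$. By absolute convergence, it remains so after $\alpha$ and $\beta$ are cut off beyond sufficiently large indices.

If all $D_i$ and $E_j$ vanish, let $L=(K^-_{ij})_{i,j\leq2}$, which is invertible by Lemma \ref{interlace}. Then $\mathcal B^-(L\beta,\beta)=2|L\beta|^2$ is positive definite in $\beta\in\R^2$. In both cases the plane is supported on indices $i\leq p$, $j\leq q$, for some finite $p,q\geq2$.

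\medskip\noindent\textbf{Step 4.} From odd to even perturbations.

In the situation of Step 3, replace $D_i,E_j$ by $d_i=D_i+\delta$, $e_j=E_j+\delta$, with $\delta>0$ so small that positivity on the plane persists. The number of positive eigenvalues of a form $2\alpha^TN\beta-|\alpha|^2-|\beta|^2$ is the number of singular values of $N$ exceeding $1$. So $\sigma_2^->1$ in Lemma \ref{interlace}, and therefore $\sigma_2^+>1$. Thus $\mathcal B^+$ is positive definite on a plane, contrary to \eqref{index}.

Hence one list, say $(y_j)$, has a single point, and $B$ is a centered interval or a pair of tails. By \eqref{deriv}, $u'$ has the sign of $t_1$ on $(0,\infty)$. So $A=\{u>\theta\}$ is of the same type as $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $g$ be the even part of $1_B$. Then $\langle1_A,T_\rho1_B\rangle=\langle1_A,T_{|\rho|}g\rangle$. If $a\leq b$, write this as $a-\langle1_A,T_{|\rho|}(1-g)\rangle$ and apply Theorem \ref{func} with $c=1-b$. If $a>b$, exchange the roles of $1_A$ and $g$. In the cases of equality $g$ is an indicator function, which forces $1_B=g$.
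\end{proof}

\section{Quadratic Forms: Existence and First Variation}\label{secfirst}

For an integrable random variable $X$ with continuous distribution and $0<a<1$, let
\begin{equation}\label{Gdef}
G_a(X)=\max_{0\leq f\leq1,\ \E f=a}\E[f\cdot(X-\E X)]=\min_{t\in\R}\big[\E(X-t)_++a(t-\E X)\big].
\end{equation}
Both extrema are attained when $\P(X>t)=a$, and the only maximizer is $f=1_{\{X>t\}}$. Note that $G_a$ ignores additive constants and that $G_a(-X)=G_{1-a}(X)$.

Let $Z_0,Z_1,\ldots$ be independent standard Gaussians. For $\lambda\in\ell_2$ and $\sigma\in\R$ put
$$Q_{\lambda,\sigma}=\sum_{i\geq1}\lambda_i(Z_i^2-1)+\sqrt2\,\sigma Z_0,\qquad Q_\lambda=Q_{\lambda,0}.$$
Let $\mathcal S_\infty=\{(\lambda,\sigma)\colon|\lambda|^2+\sigma^2=1\}$. For finite $n$, let $\mathcal S_n$ be the subset where $\sigma=0$ and $\lambda\in\R^n$. For $1\leq n\leq\infty$, let $V_n$ be the supremum of $G_a(Q_{\lambda,\sigma})$ over $\mathcal S_n$.

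\begin{lemma}\label{compact}
Let $\lambda^j$ be unit vectors with $|\lambda^j_1|\geq|\lambda^j_2|\geq\cdots$. Along a subsequence, $\lambda^j$ converges coordinatewise to some $\lambda$, and $G_a(Q_{\lambda^j})\to G_a(Q_{\lambda,\sigma})$, where $\sigma^2=1-|\lambda|^2$. Also $V_n\uparrow V_\infty$.
\end{lemma}
\begin{proof}
Choose a coordinatewise convergent subsequence. Since $|\lambda_i^j|\leq i^{-1/2}$, the terms with $i>N$ contribute $-\xi^2\sum_{i>N}(\lambda_i^j)^2+O(|\xi|^3N^{-1/2})$ to the logarithm of the characteristic function of $Q_{\lambda^j}$. Hence $Q_{\lambda^j}\to Q_{\lambda,\sigma}$ in law. The variances are bounded, so the variables can be coupled to converge in $L_1$, and $G_a$ converges. Conversely, truncation and the central limit theorem show that every $Q_{\lambda,\sigma}$ from $\mathcal S_\infty$ is a limit in law of forms from $\bigcup_{n<\infty}\mathcal S_n$.
\end{proof}

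For the rest of this section, let $(\lambda,\sigma)$ be a maximizer in $\mathcal S_n$, where $n\leq\infty$ and $0<a<1$. Assume that $\sigma\neq0$ or that $\lambda$ has at least three nonzero coordinates. Then $Q=Q_{\lambda,\sigma}$ has an integrable characteristic function, and hence a bounded continuous density $p$. Let $\P(Q>t)=a$ and $\theta=G_a(Q)/2>0$.

Let $\mu_j$ be the distinct nonzero values among the coordinates of $\lambda$, with multiplicities $k_j$. Let $S_j$ be the sum of the corresponding $Z_i^2$. Let $R_j$ denote convolution with the law of $\mu_j\chi_2^2$. Its Fourier multiplier is $(1-2\mathrm i\mu_j\xi)^{-1}$, so
\begin{equation}\label{resolvent}
p-R_jp=2\mu_j(R_jp)',\qquad(\mu_i-\mu_j)R_iR_j=\mu_iR_i-\mu_jR_j.
\end{equation}
Since $s\psi_k(s)=k\psi_{k+2}(s)$, the measures $\E[S_j;Q\in dx]$ and $\E[S_j^2;Q\in dx]$ have densities $k_jR_jp$ and $k_j(k_j+2)R_j^2p$.

\begin{lemma}\label{first}
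For all $j$ and all $i\neq j$,
\begin{equation}\label{key}
(k_j+2)R_j^2p(t)=\theta\Big(k_j+\frac t{\mu_j}\Big),\qquad\qquad\frac{t-2\mu_j}{\mu_i-\mu_j}>0.
\end{equation}
There are at most two values $\mu_j$. If $\sigma\neq0$, then $a=1/2$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} The identity.

By \eqref{Gdef}, the linear function $(\lambda',\sigma')\mapsto\E[Q_{\lambda',\sigma'};Q>t]$ is at most $2\theta$ on the sphere $\mathcal S_n$, with equality at $(\lambda,\sigma)$. So its gradient is $2\theta(\lambda,\sigma)$. By \eqref{resolvent}, $\E[S_j-k_j;Q>t]=2k_j\mu_jR_jp(t)$. By Gaussian integration by parts, $\E[\sqrt2Z_0;Q>t]=2\sigma p(t)$. Comparing, and using \eqref{resolvent} again,
\begin{equation}\label{EL}
\begin{gathered}
R_jp(t)=\theta,\qquad R_iR_jp(t)=\theta\quad(i\neq j),\\
p(t)=\theta\ \text{ and }\ (R_jp)'(t)=0\quad\text{if }\sigma\neq0.
\end{gathered}
\end{equation}
Differentiating the characteristic function of $q=R_jp$ and inverting gives
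\begin{equation}\label{stein}
xq(x)=\sum_ik_i\mu_i(R_iq-q)(x)+2\mu_jR_jq(x)-2\sigma^2q'(x).
\end{equation}
Termwise inversion is allowed, since the absolute values of the multipliers in the sum add up to at most $2|\xi|$, and $\xi\widehat q(\xi)$ is integrable. At $x=t$, \eqref{EL} turns \eqref{stein} into the identity in \eqref{key}.

\medskip\noindent\textbf{Step 2.} The inequality.

Let $\widetilde q$ be the density of $Q-\mu_i(S_i-k_i)+\mu_j\chi_2^2$, the last variable being independent of the others. It is bounded and continuous, since $k_j+2\geq3$. The measure $\psi_{k_i}(s)\widetilde q(t-\mu_i(s-k_i))\,ds$ has mass $R_jp(t)=\theta$ and first moment $k_iR_iR_jp(t)=k_i\theta$. By \eqref{resolvent} and Step 1, its second moment is
$$k_i(k_i+2)R_i^2R_jp(t)=k_i\theta\Big(k_i+\frac{t-2\mu_j}{\mu_i-\mu_j}\Big).$$
An absolutely continuous measure has positive variance, which proves the inequality in \eqref{key}. It says that all the other $\mu_i$ lie on one side of $\mu_j$. This fails for the middle one of any three values.

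\medskip\noindent\textbf{Step 3.} The Gaussian term.

Suppose $\sigma\neq0$. For small $\epsilon$ let $X_\epsilon=Q_{\lambda,\sqrt{\sigma^2-\epsilon^2}}$, with density $p_\epsilon$, and let $Z$ be a further independent Gaussian. Then $X_\epsilon+\sqrt2\epsilon Z$ has the law of $Q$, and $Q^\epsilon=X_\epsilon+\epsilon(Z^2-1)$ is a competitor. The two added terms have the same mean and variance, and third moments $0$ and $8\epsilon^3$. Each derivative of $p_\epsilon$ is bounded uniformly in $\epsilon$. So Taylor's formula gives, uniformly in $x$,
$$\E(Q^\epsilon-x)_+=\E(Q-x)_+-\tfrac43\epsilon^3p_\epsilon'(x)+O(\epsilon^4).$$
Choose $x$ with $\P(Q^\epsilon>x)=a$. As $\epsilon\to0$ we have $x\to t$, and $p'_\epsilon\to p'$ uniformly. By \eqref{Gdef}, $G_a(Q^\epsilon)\geq G_a(Q)-\frac43\epsilon^3p'(t)+o(\epsilon^3)$. Since $\epsilon$ may have either sign, $p'(t)=0$.

Equation \eqref{stein} also holds for $q=p$, without the term $2\mu_jR_jq$. With \eqref{EL} it gives $t\theta=-2\sigma^2p'(t)$, so $t=0$. If some $\mu_i$ existed, Step 2 without the summand $\mu_j\chi_2^2$ would produce an absolutely continuous measure with moments $\theta$, $k_i\theta$ and $k_i\theta(k_i+t/\mu_i)=k_i^2\theta$. Its variance would be zero. So $\lambda=0$, $Q$ is Gaussian, and $a=\P(Q>0)=1/2$.
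\end{proof}

\section{Indefinite Forms}\label{secindef}

The next lemma refines a crossing property that is familiar from the mean--median--mode inequality \cite{vz}.

\begin{lemma}\label{cross}
Let $X$ have a gamma distribution with density $p$. Let $s>0$ and $b,\kappa\geq0$, and put
$$H(r)=b+\P(X>s+r)-\P(X<s-r)+\kappa\big(p(s+r)+p(s-r)\big).$$
Then there is $r_0\in[0,s)$ such that $H<0$ on $(0,r_0)$ and $H>0$ on $(r_0,\infty)$.
\end{lemma}
\begin{proof}
Clearly $H>0$ on $[s,\infty)$, and $\liminf_{r\uparrow s}H(r)>0$. So it suffices to show that on $(0,s)$ either $H>0$, or $H$ first strictly increases and then strictly decreases (one phase may be absent). After scaling, $p(x)\propto x^{\alpha-1}e^{-x}$. On $(0,s)$ we have $H'(r)=w(s-r)-w(s+r)$, where
$$w=p-\kappa p'\propto x^{\alpha-2}(x-x_0)e^{-x},\qquad x_0=\frac{\kappa(\alpha-1)}{1+\kappa}.$$
If $\alpha\leq1$, then $x_0\leq0$ and $w$ is strictly decreasing, so $H'>0$. Let $\alpha>1$. If $x_0\geq s$, then $\P(X<x)-\kappa p(x)=\int_0^xw\leq0$ for $x\leq s$, so $H>0$. If $x_0<s$, then on $(x_0,\infty)$,
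$$(\log w)'''=\frac{2(\alpha-2)}{x^3}+\frac2{(x-x_0)^3}\geq\frac{2(\alpha-1)}{x^3}>0.$$
So $\log w(s+r)-\log w(s-r)$ is strictly convex on $[0,s-x_0)$, and it vanishes at $0$. On that interval $H'$ is therefore first positive and then negative. On $[s-x_0,s)$ we have $w(s-r)\leq0<w(s+r)$, so $H'<0$.
\end{proof}

\begin{lemma}\label{flip}
Let $X,Y$ be independent gamma variables, with any shapes and scales. If $0<a\leq1/2$, then $G_a(X+Y)>G_a(X-Y)$. If $0<a<1/2$, then $G_a(Y)>G_a(-Y)$.
\end{lemma}
\begin{proof}
Choose $s_1,s_2$ so that $X_1=X-s_1$ and $X_2=Y-s_2$ satisfy
$$\P(X_1+X_2>0)=\P(X_1-X_2>0)=a.$$
Then $s_2>0$, since $X+Y>X-Y$. Let $q_i$ be the density of $|X_i|$, and put
$$H_1(r)=1-2a+\E[\sign X_1;|X_1|>r],\qquad H_2(r)=\E[\sign X_2;|X_2|>r].$$
Half the sum and half the difference of $\sign(X_1\pm X_2)$ are $\sign(X_1)1_{\{|X_1|>|X_2|\}}$ and $\sign(X_2)1_{\{|X_2|>|X_1|\}}$. Taking expectations,
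\begin{equation}\label{orth}
\int_0^\infty H_1q_2=\int_0^\infty H_2q_1=0.
\end{equation}
In particular $s_1>0$, since otherwise $H_1>0$.

By \eqref{Gdef}, $G_a(X\pm Y)=\frac12\E|X_1\pm X_2|+(\frac12-a)\E(X_1\pm X_2)$. We use the well-known identity $|x+y|-|x-y|=2\sign(xy)\min(|x|,|y|)$ (compare \cite{blrs}), together with $\E X_2=\int_0^\infty H_2$. They give
$$G_a(X+Y)-G_a(X-Y)=\int_0^\infty H_1H_2.$$
By Lemma \ref{cross} and \eqref{orth}, $H_i$ passes from negative to positive at a single point $z_i\in(0,s_i)$. Choose $\{i,j\}=\{1,2\}$ with $z_i\leq z_j$, and let $\kappa=-H_j(z_i)/q_j(z_i)\geq0$. The function $H_j+\kappa q_j$ vanishes at $z_i$, so by Lemma \ref{cross} it has the same sign as $H_i$ everywhere. By \eqref{orth}, $\int H_1H_2=\int H_i(H_j+\kappa q_j)>0$.

For the second claim, choose $s_2,z>0$ with $\P(Y>s_2+z)=\P(Y<s_2-z)=a$, and define $X_2,H_2$ as before. Then $H_2(z)=0$, and Lemma \ref{cross} gives
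$$G_a(Y)-G_a(-Y)=\E[X_2;|X_2|>z]-2a\E X_2=\int_0^\infty(1_{\{r>z\}}-2a)H_2(r)\,dr>0.\qedhere$$
\end{proof}

\section{Second Variation for Nonnegative Forms}\label{secsecond}

Let $\lambda\in\R^n$ be nonzero with nonnegative coordinates. Let $L=\sum\lambda_iZ_i^2$ have density $p_L$, and define $c>0$ by $\P(L>c)=a$. Then $G_a(Q_\lambda)$ is smooth near $\lambda$, and for $Y=\sum v_iZ_i^2$,
\begin{equation}\label{hess}
\frac{d}{d\epsilon}\Big|_{0}G_a(L+\epsilon Y)=\E[Y-\E Y;L>c],\qquad
\frac{d^2}{d\epsilon^2}\Big|_{0}G_a(L+\epsilon Y)=p_L(c)\Var(Y\mid L=c).
\end{equation}
To see this, note that $(q,c)\mapsto\E(q\chi_n^2-c)_+$ is smooth on $\R\times(0,\infty)$. By polar coordinates, $(\lambda,c)\mapsto\E(L-c)_+$ is smooth on $\R^n\times(0,\infty)$. Its first two derivatives in a direction $(v,b)$ are $\E[Y-b;L>c]$ and $p_L(c)\E[(Y-b)^2\mid L=c]$. Since $p_L(c)>0$, the implicit function theorem applies to the minimum in \eqref{Gdef}, and minimizing over $b$ gives \eqref{hess}.

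We now join two consecutive cylinders by a path.

\begin{lemma}\label{path}
Let $k\geq1$ and $0<a<1$. Let $S\sim\chi_k^2$ and $Y\sim\chi_1^2$ be independent, and put
$$h(\eta)=G_a(S+\eta Y)\big/\sqrt{k+\eta^2},\qquad0\leq\eta\leq1.$$
Then $h''>0$ at every critical point in $(0,1)$. Moreover, $w_k(a)<w_{k+1}(a)$ if $r_k^2\leq k$, and $w_k(a)>w_{k+1}(a)$ if $r_{k+1}^2\geq k+3$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} An auxiliary function.

For $z\geq0$, let $U$ have density proportional to $u^{-1/2}(1-u)^{k/2-1}e^{-zu}$ on $(0,1)$. Then $\frac d{dz}\E U=-\Var U$, and $\E U$ decreases from $1/(k+1)$ to $0$. So there is a smooth function $z(\eta)>0$ on $(0,1)$ for which $\E U=\eta/(k+\eta)$. Take $z=z(\eta)$, and define
$$m(\eta)=\frac{2\eta z}{(1-\eta)(k+\eta)},\qquad b(\eta)=\frac{2\eta}{k+\eta^2},\qquad d=m-1-b.$$
Integrating the derivative of $u^{1/2}(1-u)^{k/2}e^{-zu}$ over $(0,1)$ gives
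$$2z\,\E[U(1-U)]=1-(k+1)\E U=\frac{k(1-\eta)}{k+\eta}.$$
Therefore
\begin{equation}\label{var}
\Var U=\E U\,(1-\E U)-\E[U(1-U)]=\frac{k\eta}{(k+\eta)^2}\cdot\frac{m-1}m.
\end{equation}
In particular $m>1$. Differentiating $\E U=\eta/(k+\eta)$ now gives $z'=-m/(\eta(m-1))$, and hence
\begin{equation}\label{ode}
\frac{m'}m=\frac{z'}z+\frac1\eta+\frac1{1-\eta}-\frac1{k+\eta}=\frac{2d}{(1-\eta)(k+\eta)(m-1)b}.
\end{equation}

We claim that $d>0$ on $(0,1)$. Since $b'>0$, \eqref{ode} shows that $d'<0$ wherever $d\leq0$. So if $d(\eta_0)\leq0$, then $d$ is negative and decreasing on $(\eta_0,1)$. There $m-1<b\leq1$, so \eqref{ode} gives $m'/m\leq-\delta/(1-\eta)$ near $1$, for some $\delta>0$. Then $m\to0$ as $\eta\to1$, contradicting $m>1$.

\medskip\noindent\textbf{Step 2.} Interior critical points.

Let $L=S+\eta Y$, $g(\eta)=G_a(L)$, $\P(L>c)=a$ and $p=p_L(c)$. Write $\E_c$ and $\Var_c$ for the mean and variance given $L=c$. By \eqref{hess} and Gaussian integration by parts,
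$$g=2p(\E_cS+\eta^2\E_cY),\qquad g'=2\eta p\,\E_cY,\qquad g''=p\Var_cY.$$
So for $\eta>0$, $h'=0$ exactly when $\E_cS=k\E_cY$. At any point where $h'=0$,
\begin{equation}\label{hpp}
\sqrt{k+\eta^2}\,h''=g''-\frac{kg}{(k+\eta^2)^2}.
\end{equation}
Given $L=c$, the variable $\eta Y/c$ has the law of $U$ with $z=c(1-\eta)/(2\eta)$. Also $\E_cS+\eta\E_cY=c$. At a critical point in $(0,1)$ we therefore have $\E U=\eta/(k+\eta)$. So $z=z(\eta)$, $c=(k+\eta)m$ and $\E_cY=m$. Then $g=2pm(k+\eta^2)$, and \eqref{var} gives $g''=pkm(m-1)/\eta$. The right side of \eqref{hpp} equals $pkmd/\eta$, which is positive.

\medskip\noindent\textbf{Step 3.} The endpoints.

We have $h(0)=w_k(a)$, $h(1)=w_{k+1}(a)$ and $h'(0)=h'(1)=0$. At $\eta=0$, the right side of \eqref{hpp} is $2p(1-r_k^2/k)$. At $\eta=1$ we have $c=r_{k+1}^2$, $g=2pc$ and $\Var_cY=2kc^2/((k+1)^2(k+3))$, so it is
$$\frac{2kpc}{(k+1)^2}\Big(\frac{r_{k+1}^2}{k+3}-1\Big).$$
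If $r_k^2<k$, then $0$ is a strict local minimum of $h$. As $h$ has no interior local maximum, it is nondecreasing on $[0,1]$. By continuity in $a$, it is also nondecreasing when $r_k^2=k$. It is not constant, by Step 2, so $h(0)<h(1)$. The same argument at $\eta=1$ proves the last claim.
\end{proof}

\section{Maximizing Second Degree Fourier Coefficients}\label{seclevel}

\begin{lemma}\label{classify}
Let $0<a\leq1/2$ and $1\leq n\leq\infty$, with $n<\infty$ if $a=1/2$. Every maximizer in $\mathcal S_n$ has $\sigma=0$ and
$$\lambda=k^{-1/2}(\underbrace{1,\ldots,1}_{k},0,\ldots)$$
for some finite $k\leq n$, up to a permutation and, if $a=1/2$, an overall sign. Moreover $w_k(a)=V_n$, and \eqref{window} holds.
\end{lemma}
\begin{proof}
By Lemma \ref{first}, $\sigma=0$ and $\lambda$ takes at most two nonzero values. (If the standing assumption of that lemma fails, this is trivial.) Two values of opposite signs are impossible, since by Lemma \ref{flip} the vector $(|\lambda_i|)$ would be strictly better.

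Suppose the values are $\mu_1>\mu_2>0$. If $k_2=1$, then $\eta=\mu_2/\mu_1$ is an interior maximum in Lemma \ref{path}, which is impossible. If $k_2\geq2$, then Lemma \ref{first} applies. The inequality in \eqref{key} gives $t>2\mu_2$, and then the identity gives $R_2^2p(t)>\theta$. Let $Z,Z'$ be two of the variables with coefficient $\mu_2$, and let $Y=(Z^2-Z'^2)/\sqrt2$. Given $Q=t$, the mean of $Y$ is zero. The weights $Z^4$ and $Z^2Z'^2$ produce the densities $3R_2^2p$ and $R_2^2p$. So by \eqref{hess},
$$\frac{d^2}{d\epsilon^2}\Big|_0G_a(Q+\epsilon Y)=2R_2^2p(t)>2\theta=G_a(Q).$$
This contradicts the bound $G_a(Q+\epsilon Y)\leq G_a(Q)\sqrt{1+\epsilon^2}$, which holds by maximality.

The last paragraph is valid for every $a\in(0,1)$. Since $G_a(-Q)=G_{1-a}(Q)$, it also excludes two negative values. So there is one nonzero value, and by Lemma \ref{flip} it is positive if $a<1/2$. Finally $w_k(a)=V_n\geq w_l(a)$ for all finite $l\leq n$, so Lemma \ref{path} gives \eqref{window}.
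\end{proof}

\begin{proof}[Proof of Theorem \ref{level2}]
The sphere $\mathcal S_n$ is compact, so $V_n=\max_{k\leq n}w_k(a)$ by Lemma \ref{classify}. We may assume $M(A)\neq0$ and, after a rotation, that $M(A)$ is diagonal. Let $\lambda$ be its diagonal divided by $\|M(A)\|$. Viewing $Q_\lambda$ as a function on $(\R^n,\gamma_n)$,
\begin{equation}\label{dual}
\|M(A)\|=\int_AQ_\lambda\,d\gamma_n\leq G_a(Q_\lambda)\leq V_n.
\end{equation}
Equality throughout means that $\lambda$ is a maximizer and $A$ is a superlevel set of $Q_\lambda$. So Lemma \ref{classify} gives the cases of equality and \eqref{window}. Lastly, Stirling's bound $\Gamma(x)>\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ for Euler's Gamma function gives
$$s\psi_k(s)=\frac{(s/2)^{k/2}e^{-s/2}}{\Gamma(k/2)}\leq\frac{(k/2)^{k/2}e^{-k/2}}{\Gamma(k/2)}<\sqrt{\frac k{4\pi}}.$$
Hence $w_k(a)<1/\sqrt\pi$.
\end{proof}

\section{Local Optimality}\label{seclocal}

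The threshold $r^2=k+2$ in the next lemma is the one found in \cite{h15} for smooth variations of a ball. Here the competitor is only measurable, and the constants do not depend on $n$.

\begin{lemma}\label{local}
Let $k\geq1$ and $r>0$, with $k=1$ or $r^2<k+2$. There is $\delta=\delta(k,r)>0$ with the following property. Let $n\geq k$, with $n=k$ or $r^2>k$, and let
$$C=\{(y,z)\in\R^k\times\R^{n-k}\colon|y|>r\}.$$
Let $A\neq C$ be a symmetric set with $\gamma_n(A)=\gamma_n(C)$. Suppose $M(A)$ is diagonal and $\|M(A)-M(C)\|\leq\delta$. Then $F_\rho(A)<F_\rho(C)$ for $0<|\rho|\leq\delta$.
\end{lemma}
\begin{proof}
All implied constants depend only on $k$ and $r$. Put $\psi=\psi_k(r^2)$ and $\beta=2r^2\psi/k$, so that $P_21_C=\frac\beta2(|y|^2-k)$. Choose $\vartheta\in(0,1)$ such that $\vartheta\geq r^2/(k+2)$ if $k\geq2$, and $\vartheta\geq k/r^2$ if $r^2>k$. Choose $\kappa\in(\vartheta\beta,\beta)$. Then choose $\epsilon\in(0,r^2)$ so small that $\psi^*=\max_{|s-r^2|\leq\epsilon}\psi_k(s)$ satisfies $\vartheta\beta\psi^*/\psi<\kappa$. Define
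$$h=1_A-1_C,\qquad U=|y|^2-r^2,\qquad\mathcal E=\int|h|\min(|U|,\epsilon)\,d\gamma_n>0.$$
Then $h$ is even, $\int h\,d\gamma_n=0$ and $hU\leq0$. Let $m\in\R^n$ be the diagonal of $M(A)-M(C)$.

\medskip\noindent\textbf{Step 1.} If $\delta$ is small, then $\|P_2h\|_2^2=|m|^2/2\leq\kappa\mathcal E$.

For $v\in\R^n$ with $|v|<1$ let
$$Y=\sum_{i\leq k}v_i\Big(x_i^2-\frac{r^2}k\Big)+\sum_{i>k}v_i(x_i^2-1),\qquad b=\sum_{i\leq k}v_i\frac{y_i^2}{|y|^2},\qquad W=Y-bU.$$
Then $v\cdot m=\int hY\,d\gamma_n$, $|b|\leq|v|$ and $\E Y^4=O(|v|^4)$. The function $W$ depends only on $y/|y|$ and $z$, so it is independent of $U$. Let $\bar v$ be the average of $v_1,\ldots,v_k$. The fourth moments of the uniform measure on the sphere give
$$\E W^2=\frac{2r^4}{k(k+2)}\sum_{i\leq k}(v_i-\bar v)^2+2\sum_{i>k}v_i^2\leq\frac{\vartheta\beta}\psi|v|^2.$$
(The first sum vanishes if $k=1$, and the second if $n=k$.) Since $|h|\leq1$ and $hU\leq0$, almost everywhere
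$$hY-|h|\min(|U|,\epsilon)\leq\begin{cases}(|Y|-\epsilon)_+\leq Y^4/\epsilon^3&\text{if }|U|\geq\epsilon,\\
1_{\{UW<0\}}\big(|W|-(1-|v|)|U|\big)_+&\text{if }|U|<\epsilon.\end{cases}$$
Integrate the second bound first in $U$, whose density there is at most $\psi^*$. We get
$$v\cdot m-\mathcal E\leq\frac{\psi^*\E W^2}{2(1-|v|)}+O(|v|^4)\leq\frac\kappa2|v|^2$$
when $|v|$ is small in terms of $k$ and $r$. Now take $v=m/\kappa$.

\medskip\noindent\textbf{Step 2.} We have $\langle h,T_{1/2}h\rangle=O(\mathcal E)$.

Write $h=h_1+h_2$, where $h_1=h1_{\{|U|<\epsilon\}}$. Since $0\leq T_{1/2}\leq\mathrm{Id}$ as a quadratic form,
$$\langle h,T_{1/2}h\rangle\leq2\langle h_1,T_{1/2}h_1\rangle+2\|h_2\|_2^2,\qquad\|h_2\|_2^2\leq\mathcal E/\epsilon.$$
Splitting the variables, $T_{1/2}=T^y_{1/2}\otimes T^z_{1/2}\leq T^y_{1/2}\otimes\mathrm{Id}$. The kernel of $T^y_{1/2}$ with respect to $\gamma_k$ is bounded on bounded sets. So $\langle h_1,T_{1/2}h_1\rangle=O(\int\nu^2d\gamma_{n-k})$, where $\nu(z)=\int|h_1(y,z)|\,d\gamma_k(y)$. At most half of the mass $\nu(z)$ lies where $|U|<\nu(z)/(4\psi^*)$. Hence $\nu(z)^2\leq8\psi^*\int|h_1||U|\,d\gamma_k(y)$, and $\int\nu^2d\gamma_{n-k}\leq8\psi^*\mathcal E$.

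\medskip\noindent\textbf{Step 3.} Combining the estimates.

Write $T_\rho1_C=\tau_\rho(|y|^2)$. The function $\tau_\rho(s)$ is a tail probability of a noncentral chi-square variable whose noncentrality increases with $s$, so it is nondecreasing in $s$. It is smooth in $(\rho,s)\in(-1,1)\times(0,\infty)$ and even in $\rho$. Its value at $\rho=0$ is constant, and its $\rho^2$ coefficient is $\frac\beta2(s-k)$. Thus $\tau'_\rho(s)=\beta\rho^2/2+O(\rho^4)$ for $|s-r^2|\leq\epsilon$, and
$$2\langle h,T_\rho1_C\rangle=-2\int|h|\,\big|\tau_\rho(|y|^2)-\tau_\rho(r^2)\big|\,d\gamma_n\leq-(\beta\rho^2-O(\rho^4))\mathcal E.$$
Since $h$ is even with mean zero, Steps 1 and 2 give, for $|\rho|\leq1/2$,
$$\langle h,T_\rho h\rangle\leq\rho^2\|P_2h\|_2^2+(2\rho)^4\langle h,T_{1/2}h\rangle\leq(\kappa\rho^2+O(\rho^4))\mathcal E.$$
Adding the two estimates, $F_\rho(A)-F_\rho(C)\leq-\rho^2(\beta-\kappa-O(\rho^2))\mathcal E$. This is negative if $\delta$ is small.
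\end{proof}

\section{Second Main Theorem}\label{secmain2}

\begin{proof}[Proof of Theorem \ref{main2}]
Recall that $\mathcal K_n(1/2)=\{n\}$ by \eqref{window}. Suppose that (i) or (ii) fails. Then there are nonzero $\rho_j\to0$, dimensions $n_j$, and symmetric sets $A_j\subseteq\R^{n_j}$ of measure $a$ such that
\begin{equation}\label{bad}
F_{\rho_j}(A_j)\geq F_{\rho_j}(C_{k,a})\qquad\text{for all }k\in\mathcal K_{n_j}(a),
\end{equation}
while neither $A_j$ nor $A_j^c$ is a rotation of one of these cylinders. Passing to a subsequence, either $n_j$ is a constant $n$, or $n_j\to n=\infty$. In case (ii) it is constant.

By \eqref{taylor} and \eqref{bad}, $\|M(A_j)\|^2\geq V_{n_j}^2-2\rho_j^2$. Rotate $A_j$ so that $M(A_j)$ is diagonal with entries decreasing in absolute value, and let $\lambda^j$ be its normalized diagonal. By \eqref{dual} and Lemma \ref{compact}, both $\|M(A_j)\|$ and $G_a(Q_{\lambda^j})$ tend to $V_n$. The subsequential limit $(\lambda,\sigma)$ given by Lemma \ref{compact} is therefore a maximizer in $\mathcal S_n$.

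Apply Lemma \ref{classify}, replacing the $A_j$ by their complements if necessary when $a=1/2$. It gives $\sigma=0$ and $\lambda=k^{-1/2}(1,\ldots,1,0,\ldots)$, where $w_k(a)=V_n$ and \eqref{window} holds. In particular $k\in\mathcal K_{n_j}(a)$ for large $j$. Since $|\lambda^j|=|\lambda|=1$, coordinatewise convergence implies convergence in $\ell_2$. Hence $\|M(A_j)-M(C_{k,a})\|\to0$.

By \eqref{window}, Lemma \ref{local} applies with $r=r_k(a)$ in dimension $n_j$. It gives $F_{\rho_j}(A_j)<F_{\rho_j}(C_{k,a})$ for large $j$, contradicting \eqref{bad}.
\end{proof}

\end{document}
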